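\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cg}{c_{\mathrm{gap}}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Glauber dynamics on growing graphs]
{Glauber dynamics on growing graphs:\\ a short proof of the uniform spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi proved that, at low temperature, the stochastic Ising model with $(+)$-boundary condition on the balls of a growing graph has a spectral gap bounded away from zero. We deduce this theorem from one covariance inequality between a spin and its neighbors. The only property of the Ising model quoted without proof is the FKG inequality. The argument gives an explicit range of temperatures and a lower bound on the gap that tends to the optimal value $1$ as the temperature vanishes. It also improves the bound on the mixing time of an $n$-vertex ball from $O(n)$ to $O(\log n)$.
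\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Bianchi \cite{Bi} on the relaxation of the Ising model inside its plus phase. We first recall the problem and what is known about it.

In the Glauber dynamics each spin of a finite graph is resampled, at rate one, from the Gibbs measure conditioned on all the other spins. At low temperature and with free boundary the dynamics is typically slow, because it has to travel between two phases. A $(+)$-boundary condition selects one of the phases, and one expects it to make the relaxation much faster.

On Euclidean lattices this is hard to confirm. For squares in $\mathbb Z^2$, a polynomial bound on the mixing time was obtained only very recently, by Ganguly and Gheissari \cite{GG}. On nonamenable graphs the boundary is a positive fraction of the volume and its effect is stronger. For a regular tree with $n$ vertices and free boundary, the low temperature spectral gap is polynomially small in $n$ \cite{BKMP}. With $(+)$-boundary, Martinelli, Sinclair and Weitz \cite{MSW} showed that the gap is $\Omega(1)$ and the mixing time is $O(\log n)$ at every temperature. For the related question of mixing within a phase on random regular graphs, see \cite{GS,PS}.

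Bianchi \cite{Bi} extended the bound on the gap, at low temperature, to \emph{growing graphs}. These may have many cycles, and they include the hyperbolic tilings of large enough degree. Her proof, the only one we know of, has three stages. A disagreement argument and a Peierls estimate give exponential decay of correlations within each level of the graph. Path coupling turns this into Poincar\'e inequalities for the marginals on subsets of a level. Finally, the levels are assembled by two nested martingale decompositions and a recursive bound on the resulting covariances.

Here we replace these stages by a local argument. We use only one estimate on the Gibbs measure, namely that a spin is unlikely to be negative whatever happens at its own level and closer to the root. The FKG inequality converts this estimate directly into a bound on the drift of a weighted magnetization, and the theorem follows.

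Section 2 contains the definitions and the results. The covariance inequality is proved in Section 3 and the bound on the gap in Section 4. Section 5 deals with the mixing time.

\section{The model and the main result}

\subsection{Growing graphs}
Let $G=(V,E)$ be an infinite connected graph with maximal degree $\Delta<\infty$ and root $o$. We write $|x|$ for the distance from $x$ to $o$, and $B_r=\{x:|x|\le r\}$. The neighbors of $x$ are divided into its descendants and the others:
\[
D_x=\{y\sim x:\ |y|=|x|+1\},\qquad A_x=\{y\sim x:\ |y|\le |x|\}.
\]

\begin{definition}[\cite{Bi}]
The graph $G$ is \emph{$(g,o)$-growing}, with $g>0$, if
\begin{equation}\label{growing}
|D_x|-|A_x|\ge g\qquad\text{for every }x\in V.
\end{equation}
\end{definition}

In \cite{Bi} the parameter $g$ is the minimum of the left-hand side; we need only the inequality.

\subsection{The Ising model and the FKG inequality}
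Fix a ball $B=B_m$ with $n$ vertices, and let $\Omega^+$ be the set of $\s\in\{\pm1\}^V$ that are equal to $+1$ outside $B$. The Gibbs measure with $(+)$-boundary condition, zero field and inverse temperature $\beta$ is
\[
\mu(\s)=Z^{-1}\exp\Big(\beta\sum_{\{x,y\}\in E:\ \{x,y\}\cap B\ne\emptyset}\s_x\s_y\Big),\qquad \s\in\Omega^+ .
\]
We write $\Cov_\nu$ for the covariance under a measure $\nu$, and omit the subscript when $\nu=\mu$. A function on $\Omega^+$ is \emph{increasing} if it is nondecreasing in each spin.

Let $\nu=\mu(\,\cdot\,|\,\s_S)$ be obtained by fixing the spins in a possibly empty set $S$. This is a ferromagnetic Ising measure with site-dependent field, so it satisfies the FKG inequality \cite{FKG}:
\begin{equation}\label{fkg}
\Cov_\nu(f,\phi)\ge0\qquad\text{for all increasing }f,\phi .
\end{equation}
We will use two familiar consequences. In both of them $f$ is increasing.
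\begin{itemize}
\item[(F1)] \emph{The function $\mu(f\,|\,\s_S)$ is increasing.}

Indeed, monotonicity in $\s_y$, $y\in S$, is \eqref{fkg} for $f$ and $\s_y$ under $\mu(\,\cdot\,|\,\s_{S\setminus\{y\}})$.

\smallskip
\item[(F2)] \emph{If $\phi$ depends only on the spins in a finite set $T$ and takes values in an interval of length $2a$, then $\Cov_\nu(f,\phi)\le a\sum_{y\in T}\Cov_\nu(f,\s_y)$.}

Indeed, $a\sum_{y\in T}\s_y-\phi$ is increasing, so \eqref{fkg} applies to it. This device goes back to Lebowitz \cite{Le}; see also Newman \cite{Ne}.
\end{itemize}

\subsection{The dynamics, its spectral gap and its mixing time}\label{sec:dyn}
For $x\in B$ let
\[
M_x(\s)=\mu\big(\s_x\,\big|\,\s_{V\setminus\{x\}}\big)=\tanh\Big(\beta\sum_{y\sim x}\s_y\Big).
\]
The heat-bath Glauber dynamics has generator
\[
\cL f(\s)=\sum_{x\in B}c_x(\s)\,[f(\s^x)-f(\s)],\qquad c_x=\tfrac12(1-\s_xM_x),
\]
where $\s^x$ is $\s$ with the spin at $x$ reversed. In particular
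\begin{equation}\label{Lspin}
\cL\s_x=M_x-\s_x .
\end{equation}
Both $\cL$ and $P_t=e^{t\cL}$ are self-adjoint in $\ell^2(\mu)$. The \emph{spectral gap} $\cg(\mu)$ is the least positive eigenvalue of $-\cL$. Equivalently, it is the infimum of $\cD(f)/\Var(f)$ over nonconstant $f$, where $\cD(f)=\frac12\sum_{x\in B}\mu\big(c_x[f(\s^x)-f(\s)]^2\big)$. The \emph{mixing time} is
\[
\tau_1=\min\Big\{t:\ \max_\s\sum_\eta|P_t(\s,\eta)-\mu(\eta)|\le e^{-1}\Big\}.
\]

We run the chains $X^\s_t$, started from all $\s\in\Omega^+$, with the usual common randomness. Each $x\in B$ has a Poisson clock of rate one. When it rings, we draw $U$ uniformly in $[-1,1]$, and in each chain the spin at $x$ becomes $+1$ if $U\le M_x$ and $-1$ otherwise. Since $M_x$ is increasing, $\s\le\eta$ implies $X_t^\s\le X_t^\eta$. Hence $P_t$ preserves increasing functions, and all the chains lie between $X_t^\ominus$ and $X_t^\oplus$, where $\ominus$ and $\oplus$ are the minimal and maximal elements of $\Omega^+$.

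\subsection{Main results}
The following is the main theorem of \cite{Bi}, with explicit constants.

\begin{theorem}\label{main}
Let $G$ be a $(g,o)$-growing graph with maximal degree $\Delta$, and let $\beta\ge g^{-1}\log(3\Delta)$. Then on every ball $B=B_m$, with $(+)$-boundary condition and zero field,
\[
\cg(\mu)\ \ge\ 1-\sqrt2\,\Delta\,e^{-g\beta}\ >\ \tfrac12 .
\]
\end{theorem}

The bound on the mixing time in \cite{Bi} is $O(n)$. Our proof of Theorem \ref{main} also gives the following.

\begin{corollary}\label{cor}
Under the same hypotheses, $\tau_1\le C\log n$ for all $m\ge1$, where $C=C(\beta,g,\Delta)$.
\end{corollary}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(i)] Since $c_x\le1$, comparison of Dirichlet forms gives a gap of at least $c_*/2$ for any flip rates that are reversible for $\mu$ and bounded below by $c_*>0$. This covers all the rates allowed in \cite{Bi}.
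\item[(ii)] One always has $\cg(\mu)\le1$, because $\cD(\s_o)=1-\mu(M_o^2)\le\Var(\s_o)$. The bound is therefore asymptotically sharp as $\beta\to\infty$. The bound in \cite{Bi} tends to $1/2$.
\item[(iii)] As in \cite{Bi}, intermediate temperatures are not covered.
\end{enumerate}

Let us describe the idea of the proof. Under Dobrushin's condition, $M_x$ depends weakly on each neighbor of $x$ in every configuration, and a spectral gap follows (see, e.g., \cite{Wu}). This condition fails at low temperature. We show that half of it survives \emph{inside a covariance with an increasing function}: there the neighbors in $A_x$ have a small influence. The descendants still have an influence of order one, but weights that are exponential in $|x|$ make both influences small at once.

The passage from there to the gap uses known ideas. Weights exponential in the depth are used for trees in \cite{BKMP}. Following a weighted sum under a monotone coupling is Wilson's method \cite{Wi}. The monotonicity of the density of a chain started from an extremal state is central to the work of Peres and Winkler \cite{PW}.

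From now on the hypotheses of Theorem \ref{main} are in force, and we set
\begin{equation}\label{theta}
\theta=\sqrt2\,e^{-g\beta},\qquad\text{so that}\qquad \Delta\theta^2\le\Delta\theta\le\tfrac{\sqrt2}{3}<\tfrac12 .
\end{equation}

\section{A covariance inequality in the plus phase}

This section contains all that we need about the system at equilibrium.

\begin{proposition}\label{prop}
For every increasing $f$ and every $x\in B$,
\begin{equation}\label{key}
\Cov(f,M_x)\ \le\ \sum_{y\in D_x}\Cov(f,\s_y)+\theta^2\sum_{y\in A_x}\Cov(f,\s_y).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}
The growing property enters through the following bound, which is proved in the next subsection.

\begin{claim}\label{claim}
For every $x\in V$ and every $S\subseteq B_{|x|}\setminus\{x\}$, we have $\mu(\s_x=-1\,|\,\s_S)\le\theta^2$ everywhere on $\Omega^+$.
\end{claim}

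Let $\nu=\mu(\,\cdot\,|\,\s_{A_x})$. For any function $\phi$, the law of total covariance reads
\begin{equation}\label{total}
\Cov(f,\phi)=\mu\big[\Cov_\nu(f,\phi)\big]+\Cov\big(f,\nu(\phi)\big).
\end{equation}
We take $\phi=M_x$ and bound the two terms in turn.

\smallskip\noindent\textbf{First term.}
Once $\s_{A_x}$ is fixed, $M_x$ is a function of $\s_{D_x}$ with values in $[-1,1]$. Therefore
\[
\mu\big[\Cov_\nu(f,M_x)\big]\le\sum_{y\in D_x}\mu\big[\Cov_\nu(f,\s_y)\big]\le\sum_{y\in D_x}\Cov(f,\s_y).
\]
The first inequality is (F2) for $\nu$, with $a=1$. The second is \eqref{total} with $\phi=\s_y$, since $\Cov(f,\nu(\s_y))\ge0$ by (F1) and \eqref{fkg}.

\smallskip\noindent\textbf{Second term.}
By the tower property, $\nu(M_x)=\nu(\s_x)$. This is a function of $\s_{A_x}$, and by Claim \ref{claim} with $S=A_x$ it takes values in $[1-2\theta^2,1]$. So (F2) for $\mu$, with $a=\theta^2$, gives
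\[
\Cov\big(f,\nu(M_x)\big)\le\theta^2\sum_{y\in A_x}\Cov(f,\s_y).
\]
Adding the two bounds proves \eqref{key}. \qed

\subsection{Proof of Claim \ref{claim}}
An estimate of this type is obtained in \cite[Section 3]{Bi} by a Peierls argument. We use instead a downward induction on $|x|$, as one does on trees, with a union bound in place of the independence of the subtrees.

For $|x|>m$ the probability is zero. Let $|x|=r\le m$, and suppose that the claim holds at distance $r+1$. By averaging, it is enough to treat $S=B_r\setminus\{x\}$. Let $\rho=\mu(\,\cdot\,|\,\s_S)$, and let $F$ be the event that all the spins in $D_x$ are $+1$.

Conditioning $\rho$ on $\s_x=-1$ amounts to fixing the spins of $B_r$. The induction hypothesis then applies to each $y\in D_x$, so by \eqref{theta}
\[
\rho(F\,|\,\s_x=-1)\ge1-\Delta\theta^2\ge\tfrac12 .
\]
On the other hand, on $F$ we have $\sum_{y\sim x}\s_y\ge|D_x|-|A_x|\ge g$. Hence
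\[
\tfrac12\,\rho(\s_x=-1)\le\rho(\s_x=-1,\,F)\le\rho(\s_x=-1\,|\,F)\le\frac1{1+e^{2g\beta}}\le\tfrac12\,\theta^2 ,
\]
which completes the induction. \qed

\section{Fast relaxation in the plus phase}

We prove Theorem \ref{main} in two steps, by studying the weighted magnetization
\[
W(\s)=\sum_{x\in B}w_x\s_x,\qquad w_x=\theta^{-|x|}\ge1 .
\]
Put $\gamma=1-\Delta\theta$. We have to show that $\cg(\mu)\ge\gamma$.

\subsection{Step 1: From the covariance inequality to the drift of $W$}
Let $f$ be increasing. Multiply \eqref{key} by $w_x$ and sum over $x\in B$. If $y\in D_x$, then $w_x=\theta w_y$. If $y\in A_x$, then $|x|\le|y|+1$, so $\theta^2w_x\le\theta w_y$. Each $y$ has at most $\Delta$ neighbors, so the total coefficient of $\Cov(f,\s_y)$ is at most $\Delta\theta w_y$. These covariances are nonnegative by \eqref{fkg}, and they vanish for $y\notin B$. Thus $\sum_{x\in B}w_x\Cov(f,M_x)\le\Delta\theta\Cov(f,W)$. By \eqref{Lspin}, this says that
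\begin{equation}\label{drift}
\Cov(f,\cL W)\le-\gamma\Cov(f,W)\qquad\text{for every increasing }f.
\end{equation}

\subsection{Step 2: From the drift to the spectral gap}
Consider the increasing function
\[
f=\frac{\mathbf 1_{\{\oplus\}}}{\mu(\oplus)}-\frac{\mathbf 1_{\{\ominus\}}}{\mu(\ominus)},
\]
which satisfies $\Cov(f,\phi)=\phi(\oplus)-\phi(\ominus)$ for every $\phi$. Let $u(t)=\Cov(P_tf,W)$. Since $P_tf$ is increasing, self-adjointness and \eqref{drift} give
\[
u'(t)=\Cov(P_tf,\cL W)\le-\gamma u(t),\qquad\text{so}\qquad u(t)\le u(0)\,e^{-\gamma t}\le2n\theta^{-m}e^{-\gamma t}.
\]
By self-adjointness again, and because $X_t^\oplus\ge X_t^\ominus$ and $w_x\ge1$,
\[
u(t)=\Cov(f,P_tW)=\mathbb E\big[W(X_t^\oplus)-W(X_t^\ominus)\big]\ge2\,\mathbb P\big(X_t^\oplus\ne X_t^\ominus\big).
\]
When $X_t^\oplus=X_t^\ominus$, all the chains of Section \ref{sec:dyn} agree. Consequently, for every function $\phi$ and all $\s,\eta\in\Omega^+$,
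\begin{equation}\label{decay}
|P_t\phi(\s)-P_t\phi(\eta)|\le\|\phi\|_\infty\,u(t)\le2n\theta^{-m}e^{-\gamma t}\,\|\phi\|_\infty .
\end{equation}
Now let $\phi$ be an eigenfunction of $-\cL$ with eigenvalue $\cg(\mu)$. It is not constant, so we may choose $\s,\eta$ with $\phi(\s)\ne\phi(\eta)$. The left-hand side of \eqref{decay} is then $e^{-\cg(\mu)t}|\phi(\s)-\phi(\eta)|$, and letting $t\to\infty$ gives $\cg(\mu)\ge\gamma$. Theorem \ref{main} is proved. \qed

\section{Consequences for the mixing time}

\subsection{Proof of Corollary \ref{cor}}
Average \eqref{decay} over $\eta$ with respect to $\mu$, and take the supremum over $\|\phi\|_\infty\le1$. This gives $\sum_\eta|P_t(\s,\eta)-\mu(\eta)|\le2n\theta^{-m}e^{-\gamma t}$. Since $\gamma>1/2$ and $\theta^{-1}\le e^{g\beta}$,
\[
\tau_1\le2\big(1+\log(2n)+g\beta m\big).
\]
To bound $m$, sum \eqref{growing} over $x\in B_r$. An edge with both ends in $B_r$ contributes $0$ or $-2$ to the left-hand side, and an edge leaving $B_r$ contributes $1$. So at least $g|B_r|$ edges leave $B_r$, and $|B_{r+1}|\ge(1+g/\Delta)|B_r|$. It follows that $m\le\log n/\log(1+g/\Delta)$. \qed

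\subsection{Hyperbolic graphs and expanders}
Corollary \ref{cor} applies to both families of examples in \cite[Section 5]{Bi}. It is shown there that the hyperbolic tiling with vertex degree $v$ and $s$-sided faces is growing if $s\ge4$ and $v\ge5$, or if $s=3$ and $v\ge9$. At low temperature its balls with $(+)$-boundary therefore mix in time $O(\log n)$. The second family is obtained by placing an expander on each level of a tree, and its low temperature mixing time with free boundary is shown in \cite{Bi} to be exponential in $n$. On these graphs the $(+)$-boundary condition thus reduces the mixing time from exponential to $O(\log n)$.

\end{document}
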